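\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\title[Commutators, isomorphisms and homology]{Kaleidoscopic groups:\\ commutators, isomorphisms and homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\RP}{\mathbf{RP}^\infty}
\newcommand{\Uf}{\mathscr{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\HH}{\mathrm{H}}
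\newcommand{\HB}{\mathrm{H}_{\mathrm b}}
\newcommand{\se}{\subseteq}
\newcommand{\sn}{\subsetneq}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rist}{\mathrm{Rist}}
\newcommand{\ristc}{\mathrm{Rist}_{\mathrm c}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ro}{Ro}

\begin{document}

\begin{abstract}
Duchesne, Monod and Wesolek attached a simple group of dendrite homeomorphisms to every permutation group of a countable set with at least three points. We prove that every element of such a \emph{kaleidoscopic} group is a commutator, and we find the optimal bounds for products of conjugacy classes and of word values.

With no assumption on the permutation group, we also classify kaleidoscopic groups up to abstract isomorphism, determine their automorphisms and their Polish topologies, and compute their integral homology in all degrees in terms of the permutation group.
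\end{abstract}

\maketitle

\section{Introduction}
\begin{flushright}
\begin{minipage}[t]{0.7\linewidth}\itshape\small
\dots\ pareille aux kal\'eidoscopes qui tournent de temps en temps, la soci\'et\'e place successivement de fa\c con diff\'erente des \'el\'ements qu'on avait crus immuables et compose une autre figure.
\begin{flushright}\upshape\small
--- Marcel Proust, \textit{\`A l'ombre des jeunes filles en fleurs.}
\end{flushright}
\end{minipage}
\end{flushright}

\bigskip
Let $3\leq n\leq\infty$ and let $\Gamma<\Sym(n)$ be any permutation group. The \textbf{kaleidoscopic group} $\Uf(\Gamma)$ of Duchesne--Monod--Wesolek~\cite{DMW} consists of the homeomorphisms of the Wa\.zewski dendrite $D_n$ which act like an element of $\Gamma$ around each branch point. Examples include $\Homeo(D_n)$ itself and the homeomorphism group of the Airplane Julia set~\cite[Theorem~E]{DT}.

It is proved in~\cite[Theorem~1.1 and Remark~1.2]{DMW} that $\Uf(\Gamma)$ is simple and that three commutators suffice to express any of its elements. Our first result gives the optimal form of both statements.

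\begin{thm}\label{thm:classes}
Let $\Gamma<\Sym(n)$ be arbitrary.
\begin{enumerate}[(i)]
\item Every element of $\Uf(\Gamma)$ is a commutator. In fact, there is a conjugacy class $\sC=\sC\inv$ with $\sC\sC=\Uf(\Gamma)$.
\item The product of any three non-trivial conjugacy classes contains every non-trivial element. The product of any four is the whole group.
\item Given two non-trivial words $w_1,w_2$ in a free group, every element of $\Uf(\Gamma)$ is a value of $w_1$ multiplied by a value of $w_2$.
\end{enumerate}
\end{thm}

\begin{rmk}
Whatever $\Gamma$ is, none of these numbers of factors can be lowered. In the terminology of Gal--Gismatullin~\cite{GG}, who gave such bounds for groups acting on ordered sets and on the Cantor set, $\Uf(\Gamma)$ is $3$-uniformly simple and is not $2$-uniformly simple.
\end{rmk}

The class $\sC$ consists of the elements with north--south dynamics. Tsuboi~\cite{Tsuboi} used such elements to obtain single commutators for spheres and Menger spaces. Part~(ii) is reminiscent of Droste's results on infinite symmetric groups~\cite{Droste}.

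\smallskip
By~\cite[Theorem~1.3]{DMW}, the abstract group $\Uf(\Gamma)$ determines $\Gamma$ among \emph{discrete} permutation groups. We remove this restriction; the local groups need not even be closed.

\begin{thm}\label{thm:isom}
Let $\Gamma<\Sym(n)$ and $\Gamma'<\Sym(n')$ be arbitrary. Every isomorphism of abstract groups $\Uf(\Gamma)\to\Uf(\Gamma')$ is induced by a unique homeomorphism $D_n\to D_{n'}$. Such an isomorphism exists if and only if $n=n'$ and $\Gamma,\Gamma'$ are conjugate in $\Sym(n)$. Moreover,
$$\Out(\Uf(\Gamma))\ \cong\ N_{\Sym(n)}(\Gamma)/\Gamma.$$
\end{thm}

For the full homeomorphism groups, this is due to Duchesne--Monod~\cite[\S7]{DM}.

The group $\Uf(\Gamma)$ is Polish when $\Gamma$ is closed, and its topological dynamics has been studied by Basso--Tsankov~\cite{BT}. It is asked in~\cite[Remark~5.4]{DMW} whether $\Uf(\Gamma)$ admits a Polish group topology only in that case. Call $\Gamma$ \textbf{Polishable} if it has a Polish group topology refining the topology of pointwise convergence.

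\begin{thm}\label{thm:polish}
The group $\Uf(\Gamma)$ admits a Polish group topology if and only if $\Gamma$ is Polishable. This topology is then unique.
\end{thm}

The answer to the question is thus negative, since the countable group of finitary permutations is Polishable and not closed. Uniqueness was proved for discrete $\Gamma$ in~\cite[Theorem~1.10]{DMW}, and Duchesne~\cite{Duchesne} noted that for $\Homeo(D_n)$ it follows from a general theorem of Kallman~\cite{Kallman}. Our uniqueness argument is of the same classical kind; the point here is the existence criterion.

\smallskip
\begin{center}
* \kern5mm *  \kern5mm *
\end{center}

\smallskip
Perfectness is the vanishing of the first homology group. In higher degrees, \cite{DMW} shows that $\Homeo(D_\infty)$ is acyclic and constructs non-trivial classes for many other kaleidoscopic groups. We determine the entire homology for every $\Gamma$. Here groups are regarded as discrete, and coefficients are integral unless specified.

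Let $K_n$ be the complete graph on the $n$ points permuted by $\Gamma$ and let $(K_n)_{h\Gamma}=E\Gamma\times_\Gamma K_n$ be the Borel construction. The graph $K_n$ has a $\Gamma$-equivariant double cover $\wt K_n$, with vertices $(i,\pm)$ and an edge from $(i,+)$ to $(j,-)$ whenever $i\neq j$. The resulting double cover of $(K_n)_{h\Gamma}$ is classified by a map to $\RP$. Define $Y(\Gamma)$ as the double mapping cylinder of
$$B\Gamma\ \longleftarrow\ (K_n)_{h\Gamma}\ \longrightarrow\ \RP.$$

\begin{thm}\label{thm:homology}
For every $\Gamma<\Sym(n)$, there is a map $B\Uf(\Gamma)\to Y(\Gamma)$ which induces an isomorphism in homology. In particular, there is a long exact sequence
$$\cdots\to\HH_k(\Zb/2)\to\HH_k(\Uf(\Gamma))\to\HH_{k-2}\big(\Gamma,\HH_1(K_n)\big)\to\HH_{k-1}(\Zb/2)\to\cdots$$
\end{thm}

Recall that $\Gamma$ is \textbf{generous} if any two points are exchanged by one of its elements. It is \textbf{semi-generous} if it has exactly two orbits, is generous on each, and is transitive on their product. Theorem~1.6 of~\cite{DMW} provides a non-zero class in $\HH^2(\Uf(\Gamma),\Rb)$ in all other cases. We obtain the converse for finite $n$.

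\begin{cor}\label{cor:schur}
The Schur multiplier $\HH_2(\Uf(\Gamma))$ is the subgroup of index two in the co-invariants $\HH_1(K_n)_\Gamma$ given by the cycles of even length.

If $n<\infty$, then $\HH_k(\Uf(\Gamma),\Qb)=0$ for all $k\geq3$, and $\HB^2(\Uf(\Gamma),\Rb)\cong\HH^2(\Uf(\Gamma),\Rb)$. The latter space vanishes if and only if $\Gamma$ is generous or semi-generous.
\end{cor}

Here are some explicit cases. The first shows that the lower bound of~\cite[Corollary~1.8]{DMW} is the exact rank.

\begin{cor}\label{cor:examples}\leavevmode
\begin{enumerate}[(i)]
\item For $\Gamma=1$, the Schur multiplier is free abelian of rank $(n-1)(n-2)/2$.
\item If $\Gamma$ acts freely and has no element of order two, then $\HH_k(\Uf(\Gamma))\cong\HH_k(\Gamma)\oplus\HH_k(\Zb/2)$ for all $k\geq3$.
\item The Schur multiplier of $\Homeo(D_n)$ is trivial for every $n$.
\item For $k>0$, the group $\HH_k(\Homeo(D_3))$ is $\Zb/3$ if $k\equiv3\pmod4$ and is trivial otherwise.
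\end{enumerate}
\end{cor}

\subsection*{Location of the proofs}
Theorem~\ref{thm:classes} is proved in Section~\ref{sec:classes}. The main step is Proposition~\ref{prop:two}, and optimality is Proposition~\ref{prop:sharp}. Theorems~\ref{thm:isom} and~\ref{thm:polish} are proved in Section~\ref{sec:isom}. Theorem~\ref{thm:homology} and its corollaries are proved in Section~\ref{sec:homology}, using the acyclicity result of Section~\ref{sec:acyclic}. These three parts are independent of each other.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
\subsection{Background on kaleidoscopic groups}
A \textbf{dendrite} is a locally connected metrizable continuum in which any two distinct points $x,y$ are joined by a unique arc $[x,y]$; see~\cite[\S10]{Nadler}. This arc lies in every connected set containing $x$ and $y$. We write $(x,y)=[x,y]\setminus\{x,y\}$. A point is an \textbf{end}, a \textbf{regular point} or a \textbf{branch point} when its complement has respectively one, two or more components; we call them the components \emph{at} that point.

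Throughout, $D=D_n$ is the non-degenerate dendrite whose branch points are dense in every arc and have exactly $n$ components each. The set $\Br$ of its branch points is countable, the set $\Reg$ of its regular points is dense in every arc, and its ends are dense in $D$.

Put $[n]=\{i\in\Nb:i<n\}$. A \textbf{coloring} $c$ specifies for each $x\in\Br$ a bijection $c_x$ from the set of components at $x$ to $[n]$. We write $c_x(y)$ for the color of the component containing $y$. The coloring is \textbf{kaleidoscopic} if, for all $x\neq y$ in $\Br$, the pair $(c_z(x),c_z(y))$ takes every value $(i,j)$ with $i\neq j$ as $z$ ranges over $(x,y)\cap\Br$. We fix such a coloring. The \textbf{local action} of $g\in\Homeo(D)$ at $x\in\Br$ is $\sigma(g,x)=c_{gx}\circ g\circ c_x\inv\in\Sym(n)$. It depends only on the germ of $g$ at $x$ and satisfies $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$. We shall always write
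$$G=\Uf(\Gamma)=\{g\in\Homeo(D):\sigma(g,x)\in\Gamma\text{ for all }x\in\Br\}.$$
The group $\Homeo(D)$ is Polish for pointwise convergence on the discrete set $\Br$. We use the following results of~\cite{DMW}.

\begin{itemize}
\item[(K1)] (Theorem~3.4.) Any two copies of $D_n$ with kaleidoscopic colorings are related by a color-preserving homeomorphism. It can be chosen to send a given ordered pair of distinct ends to any other.
\item[(K2)] (Lemma~2.3.) Let $(Z_i)$ be disjoint open sets and let $f_i\in\Homeo(D)$ be trivial outside $Z_i$. The map equal to $f_i$ on each $Z_i$ and trivial elsewhere is a homeomorphism.
\item[(K3)] (Propositions~5.1 and~5.5, Lemma~5.2.) The group $\Uf(1)$ is transitive on $\Br$. For $x\in\Br$, the map $\sigma(\cdot,x)$ is continuous on $\Homeo(D)$ and sends the stabilizer $G_x$ onto $\Gamma$.
\end{itemize}

If $Z\se D$ is non-empty, open and connected, then $\ol Z$ is a copy of $D_n$ with an induced kaleidoscopic coloring, and the boundary points of $Z$ are ends of $\ol Z$. Thus (K1) applies to these closures.

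For an open set $Z$, the \textbf{rigid stabilizer} $\rist(Z)$ is the group of elements of $G$ that are trivial outside $Z$. When $Z$ is connected, its elements have trivial local action at every branch point outside $Z$. Hence (K2) embeds the full product $\prod_i\rist(Z_i)$ into $G$ for any family of disjoint connected open sets. Also, if $g\in G$ preserves a connected open set $Z$ and fixes its boundary pointwise, then $g|_Z$ extends by the identity to an element of $\rist(Z)$.

\subsection{Halves and tubes}
For an open set $U$, put $U^*=D\setminus\ol U$. A \textbf{half} is a component $U$ at a regular point, which we call its \textbf{root}. The other half with that root is $U^*$. For $a\neq b$, let $C_{a,b}$ be the component of $D\setminus\{a,b\}$ containing $(a,b)$. We call it a \textbf{tube} when $a$ and $b$ are regular. If $U\sn V$ are halves, then their roots differ, so that $\ol U\se V$, and $V\setminus\ol U$ is the tube between the roots.

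Let $Z$ be a component at any point $r$. Choose regular points $p_m\in Z$ converging monotonically to $r$ along an arc, and let $U_m$ be the half rooted at $p_m$ that misses $r$. Any two arcs from $r$ into $Z$ share a non-degenerate initial segment. Therefore the halves $U_m$ increase to $Z$; we refer to this as an \textbf{exhaustion} of $Z$. The first two facts below follow by compactness, and the other two are elementary.

\begin{itemize}
\item[(H1)] Every compact subset of a half $U$ lies in a half $U'\sn U$. Dually, every open set containing $\ol U$ contains the closure of a half $U''\supsetneq U$.
\item[(H2)] Every end has a neighborhood basis of halves. Hence every non-empty open set contains the closure of a half.
\item[(H3)] Distinct points lie in halves with disjoint closures.
\item[(H4)] If a strictly decreasing sequence of halves intersects in a single point, then it is a neighborhood basis of that point, which is therefore an end.
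\end{itemize}

A \textbf{subdivision} of $(a,b)$ is a strictly monotone sequence $(p_m)_{m\in\Zb}$ of regular points of $(a,b)$ which tends to $a$ as $m\to-\infty$ and to $b$ as $m\to+\infty$.

\begin{lem}\label{lem:flex}\leavevmode
\begin{enumerate}[(i)]
\item Given halves $U_0\sn\dots\sn U_k$ and $U'_0\sn\dots\sn U'_k$, there is $g\in G$ with $gU_i=U'_i$ for all $i$. If $U_k=U_k'$, we can take $g\in\rist(U_k)$.
\item Let $a\neq b$ be points outside $\Br$. Given subdivisions $(p_m)$ and $(p'_m)$ of $(a,b)$, there is $g\in\rist(C_{a,b})$ with $gp_m=p'_m$ for all $m$.
\end{enumerate}
\end{lem}

\begin{proof}
In~(i), each chain cuts $D$ into two closed halves and $k$ closed tubes, which meet only at regular points. Match the pieces by (K1), using the identity on $\ol{U_k^*}$ if $U_k=U'_k$.

In~(ii), exhaustion at $a$ and at $b$ shows that the closures of the tubes $C_{p_m,p_{m+1}}$ form a locally finite cover of $C_{a,b}$. By compactness, they converge to $a$ and to $b$ as $m\to-\infty$ and $m\to+\infty$ respectively. The same holds for $(p'_m)$. Matching these tubes by (K1) thus defines a color-preserving homeomorphism of $\ol{C_{a,b}}$ fixing $a$ and $b$. Extend it by the identity.
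\end{proof}

In particular, $\rist(O)\neq1$ for every non-empty open set $O$.

\begin{lem}\label{lem:centralizer}
If $O$ is open and $h\in\Homeo(D)$ centralizes $\rist(O)$, then $h$ is trivial on $\ol O$.
\end{lem}

\begin{proof}
Otherwise (H2) gives a half $V\se O$ disjoint from $hV$. Then $h$ commutes with no non-trivial element of $\rist(V)$.
\end{proof}

\section{Commutators and conjugacy classes}\label{sec:classes}
We exhibit a conjugacy class contained in the product of any two non-trivial classes, and deduce Theorem~\ref{thm:classes}.

\subsection{Loxodromic elements}
\begin{defn}
An element $k\in G$ is \textbf{loxodromic} if there is a half $V$ such that $kV\sn V$ and such that each of the sets $\bigcap_{m\geq0}k^mV$ and $\bigcap_{m\geq0}k^{-m}V^*$ is a single point. We denote the set of loxodromic elements by $\sC$.
\end{defn}

\begin{lem}\label{lem:class}
The set $\sC$ is a non-trivial conjugacy class of $G$, and $\sC\inv=\sC$.
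\end{lem}

\begin{proof}
Exchanging $V$ with $V^*$ gives $\sC\inv=\sC$. An element which shifts a subdivision of an arc between two ends is loxodromic, and such elements exist by Lemma~\ref{lem:flex}(ii).

Let $k,k'\in\sC$, with associated halves $V,V'$ and intersection points $\xi_\pm,\xi'_\pm$. The $k$-translates of the closed tube $T=\ol V\setminus kV$ form a locally finite cover of $D\setminus\{\xi_\pm\}$, and likewise for $T'=\ol{V'}\setminus k'V'$. Choose a color-preserving homeomorphism $h_0\colon T\to T'$ sending the root of $V$ to that of $V'$. Put $h=k'^mh_0k^{-m}$ on $k^mT$ for $m\in\Zb$, and $h(\xi_\pm)=\xi'_\pm$. By (H4), this is a homeomorphism and $\xi_\pm$ are ends. All its local actions lie in $\Gamma$, so $h\in G$. Finally, $hkh\inv=k'$.
\end{proof}

Any contraction of a half can be corrected so that it converges to a point.

\begin{lem}\label{lem:correct}
Let $k\in G$ and let $W$ be a half with $kW\sn W$. Then there is $a\in\rist(W)$ such that $\bigcap_{m\geq0}(ka)^mW$ is a single point.
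\end{lem}

\begin{proof}
Conjugating a loxodromic element by means of Lemma~\ref{lem:flex}(i), we find $\ell\in G$ such that $\ell W=kW$ and $\bigcap_{m\geq0}\ell^mW$ is a point. Let $a$ be $k\inv\ell$ on $W$ and the identity elsewhere. Then $ka=\ell$ on $W$.
\end{proof}

\begin{prop}\label{prop:two}
The product of any two non-trivial conjugacy classes of $G$ contains $\sC$.
\end{prop}

\begin{proof}
Let $f,g\neq1$ represent the two classes. It suffices to find a conjugate $g'$ of $g$ with $fg'\in\sC$. Since multiplication of conjugacy classes is commutative, we can assume that either $f^2\neq1$ or $f^2=g^2=1$.

By (H2), choose a half $U$ such that $\ol U$ is disjoint from $f\ol U$. Then $W=fU$ and $W'=f\inv U$ are strictly contained in $U^*$. If $f^2\neq1$, we take $U$ in a small neighborhood of a point moved by $f^2$, so that also $W\cap W'=\varnothing$.

Likewise, some closed half is disjoint from its image under $g$. After conjugating $g$, this half is $U^*$; thus $g^{\pm1}U^*\se U$. The element $k=fg$ now satisfies
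$$kW\sn kU^*\se W\sn U^*\qquad\text{and}\qquad k\inv U=g\inv W'\sn U.$$
By Lemma~\ref{lem:correct}, there are $a\in\rist(W)$ and $b\in\rist(U)$ such that both $\bigcap_{m\geq0}(ka)^mW$ and $\bigcap_{m\geq0}(k\inv b)^mU$ are single points.

We realize these two corrections by a further conjugation of $g$. For $u\in\rist(U^*)$, put $k_u=f\cdot u\inv gu$. Since $g^{\pm1}$ maps $U^*$ into $U$, where $u$ is trivial, we have
\begin{equation}\label{eq:ku}
k_u=ku\ \text{ on }U^*\qquad\text{and}\qquad k_u\inv=k\inv\cdot fuf\inv\ \text{ on }U.
\end{equation}
In particular, $k_uU^*\se W\sn U^*$. If $u=a$ on $W$, it follows that
$$\bigcap_{m\geq0}k_u^mU^*=\bigcap_{m\geq0}k_u^mW=\bigcap_{m\geq0}(ka)^mW$$
is a point. It remains to choose such a $u$ for which $\bigcap_{m\geq0}k_u^{-m}U$ is also a point.

\smallskip
\textbf{First case:} $f^2\neq1$. Take $u=a\cdot f\inv bf$. The two factors are supported in the disjoint sets $W$ and $W'$. Thus $u=a$ on $W$ and $fuf\inv=b$ on $U$. By~\eqref{eq:ku}, we have $k_u\inv=k\inv b$ on $U$, as required.

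\smallskip
\textbf{Second case:} $f^2=g^2=1$. Take $u=a$. Then $fk_uf=k_u\inv$, so $\bigcap_{m\geq0}k_u^{-m}U$ is the image under $f$ of the point $\bigcap_{m\geq0}k_u^mW$.
\end{proof}

\subsection{Words}
The next lemma adapts a familiar construction for automorphisms of linear orders; compare~\cite{AH}.

\begin{lem}\label{lem:word}
Every element of $\sC$ is a value of every non-trivial word $w$.
\end{lem}

\begin{proof}
The set of values is invariant under conjugation. It therefore suffices to find one loxodromic value, and we can assume that $w=s_L\cdots s_1$ is cyclically reduced. Extend the letters $s_j$ periodically to all $j\in\Zb$. For a variable $x$ occurring in $w$, consider the assignments
$$j-1\mapsto j\quad\text{if }s_j=x,\qquad\qquad j\mapsto j-1\quad\text{if }s_j=x\inv.$$
For two indices $j<j'$, the sources are in weakly increasing order, and so are the targets. An equality would force $j'=j+1$ and $s_{j'}=s_j\inv$, which is excluded. We thus have an increasing bijection between two subsets of $\Zb$, both unbounded in each direction.

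Let $(p_j)$ be a subdivision of an arc between two ends. By Lemma~\ref{lem:flex}(ii), there is $g_x\in G$ which fixes these ends and realizes the above bijection on the corresponding points $p_j$. The value of $w$ at the elements $g_x$ sends $p_{mL}$ to $p_{(m+1)L}$ for all $m\in\Zb$. Hence it is loxodromic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $g\neq1$ and let $X$ be a non-trivial conjugacy class. By Proposition~\ref{prop:two}, the product of the class of $g$ with $X\inv$ meets $\sC$. Therefore $g\in\sC X$.

Taking $X=\sC=\sC\inv$, we obtain $G=\sC\sC$. Every element is thus of the form $k\cdot hk\inv h\inv$ with $k\in\sC$ and $h\in G$, which proves~(i). If $X_1,\dots,X_4$ are non-trivial classes, then
$$X_1X_2X_3\supseteq\sC X_3\supseteq G\setminus\{1\}\qquad\text{and}\qquad X_1X_2X_3X_4\supseteq\sC\sC=G.$$
This is~(ii). Finally, (iii) follows from~(i) and Lemma~\ref{lem:word}.
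\end{proof}

\subsection{Optimality}
A \textbf{flip} is an involution in $G$ which exchanges the two halves at some regular point. That point is then its only fixed point. Flips exist: take a color-preserving homeomorphism $\ol U\to\ol{U^*}$ fixing the root, together with its inverse.

\begin{prop}\label{prop:sharp}
Let $S$ be the conjugacy class of a flip $s$. Then $s$ is not a square, $s\notin SS$ and $1\notin SSS$. Moreover, $G\neq\{1\}\cup S\cup SS$.
\end{prop}

\begin{proof}
An element commuting with $s$ fixes the fixed point of $s$, so that its square preserves both halves at that point. Thus $s$ is not a square. If the product of two flips is an involution, then they commute and hence have the same fixed point. Their product preserves both halves there and is not a flip. This proves $s\notin SS$ and $1\notin SSS$.

Every element of $\{1\}\cup S\cup SS$ is conjugate to its inverse. On the other hand, let $a$ be regular, let $b$ be an end and let $t\in\rist(C_{a,b})$ shift a subdivision of $(a,b)$ towards $b$. The fixed set of $t$ consists of a closed half and of $b$. Its only isolated point is $b$, which is attracting for $t$ and not for $t\inv$. Hence $t$ is not conjugate to $t\inv$.
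\end{proof}

\section{Isomorphisms and topologies}\label{sec:isom}
\subsection{Recovering the dendrite}
Let $\Ro(X)$ denote the Boolean algebra of regular open subsets of a space $X$. Its finite meets are intersections and its complement is $U\mapsto U^*$. A group of homeomorphisms is \textbf{locally moving} if every non-empty open set supports a non-trivial element. We use the following theorem of Rubin~\cite{Rubin89,Rubin96}.

\begin{thm}[Rubin]\label{thm:rubin}
Let $H,H'$ be locally moving groups of homeomorphisms of Hausdorff spaces $X,X'$. For every isomorphism $\varphi\colon H\to H'$, there is an isomorphism of Boolean algebras $\Phi\colon\Ro(X)\to\Ro(X')$ such that $\Phi(gU)=\varphi(g)\Phi(U)$ for all $g\in H$ and $U\in\Ro(X)$.
\end{thm}

The better-known version of this theorem produces a homeomorphism, but it requires the orbits of each rigid stabilizer to be somewhere dense. This fails here, since the rigid stabilizer of a tube $C_{a,b}$ preserves the arc $[a,b]$. Instead, we recognize the halves inside $\Ro(D)$.

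Call a non-empty $U\in\Ro(D)$ \textbf{compressible} if, for all non-empty regular open sets $V_1,V_2,V_3\se U$, there is $g\in\rist(U)$ such that both $gV_1$ and $gV_2$ meet $V_3$.

\begin{lem}\label{lem:halves}
A regular open set $U$ is a half if and only if $U$ and $U^*$ are non-empty and compressible.
\end{lem}

\begin{proof}
Let $U$ be a half and let $V_1,V_2,V_3$ be given. By (H1) and (H2), there are halves $U',U''\sn U$ such that $U'$ meets both $V_1$ and $V_2$ and such that $U''\se V_3$. Lemma~\ref{lem:flex}(i) gives $g\in\rist(U)$ with $gU'=U''$. Thus all halves are compressible.

Conversely, a compressible set $U$ is connected. Otherwise, take for $V_1,V_2,V_3$ halves in $U$, the first two in different components; since $\rist(U)$ permutes the components of $U$, no suitable $g$ exists. Suppose then that $U$ and $U^*$ are non-empty and connected. They have the same non-empty boundary. If this boundary contained two points $p\neq q$, then $(p,q)$ would lie in both connected sets $U\cup\{p,q\}$ and $U^*\cup\{p,q\}$, which is impossible. The boundary is therefore one point, and the components at that point are $U$ and $U^*$.
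\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isom}]
Let $G'=\Uf(\Gamma')$ act on $D'=D_{n'}$. Let $\varphi\colon G\to G'$ be an isomorphism and let $\Phi$ be given by Theorem~\ref{thm:rubin}. For $U\in\Ro(D)$, it follows from (H2) that an element of $G$ lies in $\rist(U)$ if and only if it preserves every regular open subset of $U^*$. Hence $\varphi(\rist(U))=\rist(\Phi U)$. By Lemma~\ref{lem:halves}, the map $\Phi$ restricts to a bijection between the halves of $D$ and those of $D'$. Two halves $U,V$ cover the dendrite if and only if $U^*\sn V$, so this relation is preserved in both directions.

For $x\in D$, consider the intersection of the sets $\ol{\Phi U}$ over all halves $U\ni x$. It is non-empty by compactness, because $\Phi$ preserves finite intersections. Suppose that it contains two points $y_1\neq y_2$. By (H3), there are halves $V_i\ni y_i$ with $V_1^*\cup V_2^*=D'$. Then $x\in\Phi\inv(V_i^*)$ for some $i$, and thus $y_i\in\ol{V_i^*}=D'\setminus V_i$, a contradiction. The intersection is therefore a single point $h(x)$.

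If $O$ is an open neighborhood of $h(x)$, compactness gives finitely many halves $U_i\ni x$ with $\bigcap_i\ol{\Phi U_i}\se O$. Then $h(\bigcap_iU_i)\se O$. Thus $h$ is continuous, and $h(\ol U)\se\ol{\Phi U}$ for every half $U$. Let $h'$ be constructed in the same way from $\Phi\inv$. The maps $h'h$ and $hh'$ send every closed half into itself, so they are the identity by (H3). Hence $h$ is a homeomorphism. The equivariance of $\Phi$ gives $\varphi(g)=hgh\inv$, and $h$ is unique by Lemma~\ref{lem:centralizer}.

\smallskip
It follows that $n=n'$. By (K1) we may identify $D'$ with $D$, colorings included. For $g\in G$ and $x\in\Br$ we have
\begin{equation}\label{eq:conj}
\sigma(hgh\inv,hx)=\sigma(h,gx)\,\sigma(g,x)\,\sigma(h,x)\inv.
\end{equation}
Letting $g$ range over $G_x$, we see from (K3) that $\sigma(h,x)$ conjugates $\Gamma$ onto $\Gamma'$. Conversely, let $\nu\in\Sym(n)$. By (K1) applied to the colorings $\nu\circ c$ and $c$, there is a homeomorphism $h_\nu$ all of whose local actions equal $\nu$. By~\eqref{eq:conj}, it conjugates $\Uf(\Gamma)$ onto $\Uf(\nu\Gamma\nu\inv)$.

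Finally, we have identified the automorphism group of $G$ with its normalizer in $\Homeo(D)$. For $h$ in this normalizer, each $\sigma(h,x)$ normalizes $\Gamma$. Applying~\eqref{eq:conj} to the elements of $\Uf(1)$, which is transitive on $\Br$, shows that the class of $\sigma(h,x)$ modulo $\Gamma$ does not depend on $x$. This class defines a homomorphism to $N_{\Sym(n)}(\Gamma)/\Gamma$ with kernel $G$. The elements $h_\nu$ show that it is onto.
\end{proof}

\subsection{Polish topologies}
\begin{proof}[Proof of Theorem~\ref{thm:polish}]
Suppose that $\Gamma$ is Polishable and endow it with a corresponding Polish topology. The set $\Gamma^{\Br}\times\Homeo(D)$, with the product topology and the multiplication
$$(\alpha,g)(\beta,h)=\big((\alpha_{hx}\beta_x)_{x\in\Br},\,gh\big),$$
is a Polish group because the stabilizers of branch points are open in $\Homeo(D)$. The conditions $\alpha_x=\sigma(g,x)$ for all $x\in\Br$ define a subgroup isomorphic to $G$. This subgroup is closed, since both sides of each condition are continuous maps to $\Sym(n)$. Hence $G$ has a Polish group topology.

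Conversely, let $\tau$ be a Polish group topology on $G$. Let $V$ be a component at $x\in\Br$; it is a regular open set. By Lemma~\ref{lem:centralizer}, the group $\rist(V)$ is the centralizer of $\rist(V^*)$, so it is $\tau$-closed. Its normalizer is then $\tau$-closed as well. This normalizer is the setwise stabilizer $G_V$, because distinct regular open sets have distinct rigid stabilizers. The orbit of $V$ is countable, so $G_V$ is $\tau$-open by Baire's theorem. Hence so is $G_x\supseteq G_V$.

The kernel of $G_x\to\Gamma$ is the intersection of the groups $G_V$ over the components at $x$, so it is $\tau$-closed. The quotient topology on $\Gamma$ is thus Polish, and the stabilizer of each color is open in it. Therefore $\Gamma$ is Polishable.

We have also shown that the inclusion $(G,\tau)\to\Homeo(D)$ is continuous. By the Lusin--Souslin theorem~\cite[15.1]{Kechris}, the $\tau$-Borel sets are exactly the traces on $G$ of the Borel sets of $\Homeo(D)$. The identity map between any two Polish group topologies on $G$ is therefore a Borel homomorphism, and hence is continuous~\cite[9.10]{Kechris}.
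\end{proof}

\section{Acyclicity of rigid stabilizers}\label{sec:acyclic}
A group or a space is \textbf{acyclic} if it has the homology of a point. The goal of this section is the following.

\begin{thm}\label{thm:acyclic}
For every half $U$ and every set $I$, the group $\rist(U)^I$ is acyclic. For every tube $T$, the group $\rist(T)$ is acyclic.
\end{thm}

For tubes and $\Gamma=\Sym(\infty)$, see~\cite[\S10]{DMW}. We follow the method of Fournier-Facio--Monod--Nariman~\cite{FMN}, who use sequences of germs to reduce such questions to the monoid of increasing injections of $\Nb$ and prove that this monoid is acyclic. We need its infinite powers, for which we give a direct argument.

Two standard consequences of spectral sequences will be used; see~\cite[VII]{Brown}. First, a fibration with acyclic fiber is a homology isomorphism; this applies in particular to a group extension with acyclic kernel. Secondly, if a group acts on a simplicial set with acyclic stabilizers, then the Borel construction has the homology of the quotient simplicial set.

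\subsection{Compact supports}
A group $L$ is \textbf{pseudo-mitotic} if, for every finitely generated $H<L$, there are $t\in L$ and homomorphisms $\psi_0,\psi_1\colon H\to L$ such that $\psi_1(H)$ commutes with $H$ and
$$\psi_0(h)=h\psi_1(h),\qquad\psi_1(h)=t\psi_0(h)t\inv\qquad(h\in H).$$
Such groups are acyclic~\cite{Varadarajan}; the idea goes back to Mather~\cite{Mather}. The definition passes to arbitrary direct products, coordinate by coordinate.

For $Z$ open, let $\ristc(Z)$ be the normal subgroup of $\rist(Z)$ consisting of the elements that are trivial outside some compact subset of $Z$.

\begin{lem}\label{lem:mitotic}
If $Z$ is a half or a tube, then $\ristc(Z)$ is pseudo-mitotic.
\end{lem}

\begin{proof}
A finitely generated subgroup $H$ is supported in a compact set $M\se Z$. Suppose first that $Z$ is a half with root $r$. Then $M$ lies in a half $U\sn Z$. Choose a regular point $b\in Z\setminus\ol U$ outside the arc joining the two roots. We have $U\se C_{r,b}\se Z$, so it suffices to treat tubes.

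Let thus $Z=C_{a,b}$. By exhaustion, there are regular points $a',p_0,p_1,b'$, in this order on $(a,b)$, with $M\se C_{p_0,p_1}$. Extend $p_0,p_1$ to a subdivision of $(a',b')$ and let $t\in\rist(C_{a',b'})$ shift it. The tubes $t^mC_{p_0,p_1}$ are disjoint. By (K2), we can define $\psi_i(h)=\prod_{m\geq i}t^mht^{-m}$ for $i=0,1$. These elements and $t$ are supported in the compact subset $\ol{C_{a',b'}}$ of $Z$ and satisfy the required identities.
\end{proof}

\subsection{Interleavings}
We use a variant of the $\mathbf W$ property of~\cite{FMN}. Say that a non-empty poset $\sP$ has \textbf{property (W)} if, for every finite $F\se\sP$, there are an order-preserving map $f\colon F\to\sP$ and an element $t\in\sP$ with $f(x)\leq x$ and $f(x)\leq t$ for all $x\in F$. The inclusion of $F$ is then null-homotopic on nerves, so the nerve of $\sP$ is contractible. Property (W) passes to arbitrary products of posets, by applying it to the projections of $F$.

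Let $E$ be the monoid of increasing injections $\Nb\to\Nb$, viewed as a category with one object.

\begin{lem}\label{lem:monoid}
The nerve of $E^I$ is contractible for every set $I$.
\end{lem}

\begin{proof}
Consider the category $E_2$ whose objects are the partitions $\Nb=Z_0\sqcup Z_1$ into two infinite sets, and whose morphisms are the increasing injections sending each part into the corresponding part. Enumerating $Z_i$ increasingly defines a functor $q_i\colon E_2\to E$ for $i=0,1$. The enumerations form a natural transformation from $q_i$ to the functor which forgets the partition. Therefore $q_0^I$ and $q_1^I$ are homotopic on nerves.

We claim that $(q_0^I,q_1^I)\colon E_2^I\to E^I\times E^I$ is a homotopy equivalence. The two projections $E^I\times E^I\to E^I$ are then homotopic. Restricting them to the first factor shows that the identity is null-homotopic, as desired.

By Quillen's Theorem~A~\cite{Quillen}, the claim holds if the comma category over the unique object is contractible. This category is $\sP^I$ for the following poset $\sP$. An element is a triple $\theta=(X,Y,\prec)$, where $X,Y\se\Nb$ are infinite and $\prec$ is a linear order of type $\Nb$ on the formal disjoint union $X\sqcup Y$ extending the usual orders of $X$ and of $Y$. We have $\theta'\leq\theta$ when $\theta'$ is a restriction of $\theta$. It suffices to verify (W) for $\sP$.

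Let $F\se\sP$ be finite and non-empty. Let $\theta_m=(X_m,Y_m,\prec_m)$, for $m\in\Nb$, list each element of $F$ infinitely often. Choose inductively $x_m\in X_m$ and $y_m\in Y_m$, regarded as points of two disjoint copies of $\Nb$, so that both sequences increase strictly and the following holds. For every $\theta\in F$, those of $x_m,y_m$ which belong to $\theta$ come later, in the order of $\theta$, than all previously chosen points which belong to $\theta$. This excludes only finitely many candidates at each step.

Order the chosen points by listing the blocks $\{x_m,y_m\}$ according to $m$, with the order $\prec_m$ inside the $m$th block. This defines $t\in\sP$. For $\theta\in F$, let $f(\theta)$ be the restriction of $t$ to the infinitely many blocks with $\theta_m\leq\theta$. Then $f$ is order-preserving and $f(\theta)\leq t$. The orders of $f(\theta)$ and $\theta$ agree inside each block because $\theta_m\leq\theta$, and between blocks by construction. Thus $f(\theta)\leq\theta$.
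\end{proof}

\subsection{Ladders}
Fix a half $O$ and let $G^0<G$ consist of the elements that are trivial near its root. These elements preserve $O$. A \textbf{marker} is a coset $\mu=gG^0$; it determines the half $O_\mu=gO$. The stabilizer of $\mu$ is the group of elements that are trivial near the root of $O_\mu$.

Now fix a half $U$ with root $r$. A \textbf{ladder} is a set of markers $\{\mu_0,\mu_1,\dots\}$ such that the halves $O_{\mu_m}$ increase strictly and have union $U$. Such an enumeration is unique. Ladders exist by exhaustion, and every infinite subset of a ladder is a ladder. Let $\sL$ be the set of ladders, ordered by inclusion.

\begin{lem}\label{lem:ladders}
The poset $\sL$ has property (W). The group $\rist(U)$ acts transitively on $\sL$ with pseudo-mitotic stabilizers.
\end{lem}

\begin{proof}
Let $F\se\sL$ be finite and non-empty and let $(\lambda_m)$ list each of its elements infinitely often. Fix an exhaustion $(U_m)$ of $U$. By compactness, we can choose inductively $\mu_m\in\lambda_m$ such that $O_{\mu_m}$ contains $\ol{U_m}$ and, if $m>0$, also $\ol{O_{\mu_{m-1}}}$. Then $t=\{\mu_m:m\in\Nb\}$ and $f(\lambda)=\{\mu_m:\lambda_m\se\lambda\}$ witness (W).

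Next, let $(\mu_m)$ and $(\mu'_m)$ be ladders, with halves $O_m$ and $O'_m$. Pick $g_m\in G$ with $g_m\mu_m=\mu'_m$. Choose halves $O_m\sn R_m\sn O_{m+1}$ and $O'_m\sn R'_m\sn O'_{m+1}$. By (H1), there are halves $Q_m\supsetneq O_m$ and $P_{m+1}\sn O_{m+1}$ with
$$\ol{Q_m}\se R_m\cap g_m\inv R'_m\qquad\text{and}\qquad\ol{R_m}\cup g_{m+1}\inv\ol{R'_m}\se P_{m+1}.$$
In particular, $Q_m\sn P_{m+1}$ and $g_mQ_m\sn g_{m+1}P_{m+1}$. Put $P_0=\varnothing$. Define $g$ to be $g_m$ on $\ol{Q_m}\setminus P_m$, to be a color-preserving homeomorphism
$$\ol{P_{m+1}}\setminus Q_m\longrightarrow g_{m+1}\ol{P_{m+1}}\setminus g_mQ_m$$
with matching boundary values on each intermediate tube, and to be the identity outside $U$. This map sends $\ol U\setminus O_m$ onto $\ol U\setminus O'_m$. Both families are neighborhood bases of $r$ in $\ol U$, so $g$ is a homeomorphism. It lies in $\rist(U)$ and sends $\mu_m$ to $\mu'_m$ for all $m$.

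An element stabilizing the ladder $(\mu_m)$ fixes each of its markers. By (K2), the stabilizer is therefore
$$\ristc(O_0)\times\prod_{m\geq0}\ristc\big(O_{m+1}\setminus\ol{O_m}\big),$$
which is pseudo-mitotic by Lemma~\ref{lem:mitotic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
An inclusion of ladders determines an element of $E$ through their enumerations. This defines a $\rist(U)$-invariant map from the nerve of $\sL$ to that of $E$. A chain $\lambda_0\se\dots\se\lambda_k$ amounts to the ladder $\lambda_k$ together with an arbitrary element of $E^k$, and its stabilizer is that of $\lambda_k$. By transitivity, the quotient of the nerve of $\sL$ is thus the nerve of $E$.

Taking products, $\rist(U)^I$ acts on the nerve of $\sL^I$ with quotient the nerve of $E^I$. The former nerve is contractible by (W). The stabilizers are pseudo-mitotic, hence acyclic. Therefore $\rist(U)^I$ is acyclic by Lemma~\ref{lem:monoid}.

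\smallskip
By Lemma~\ref{lem:mitotic}, it follows that the group of germs $\rist(U)/\ristc(U)$ is acyclic. Write the tube $T$ as $U\cap V$, where $U,V$ are halves with $V^*\sn U$. The natural homomorphism
$$\rist(T)\longrightarrow\rist(U)/\ristc(U)\times\rist(V)/\ristc(V)$$
has the acyclic kernel $\ristc(T)$, and its target is acyclic by the K\"unneth theorem. It remains to see that it is onto.

Given $g\in\rist(U)$, use (H1) to choose halves $V^*\sn U_0\sn U_1\sn U$ with $U_0\sn gU_1$. Let $g'$ be the identity on $\ol{U_0}$, agree with $g$ outside $U_1$, and be given by (K1) on the tube in between. Then $g'$ lies in $\rist(T)\cap\ristc(V)$ and $g\inv g'\in\ristc(U)$. Thus the image contains the first factor, and by symmetry the second.
\end{proof}

\section{Homology}\label{sec:homology}
The acyclicity of $\Homeo(D_\infty)$ is proved in~\cite{DMW} with the aligned chains of Bucher--Monod~\cite{BM}, taken on branch points. We use aligned sets too, but we admit regular points and allow only one branch point at a time. This separates the contribution of $\Gamma$ from the rest.

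\subsection{An aligned complex}
Let $X$ be the simplicial complex whose simplices are the non-empty finite subsets of $\Reg\cup\Br$ that lie on an arc and contain at most one branch point. Let $R$ be the subcomplex spanned by $\Reg$, and let $L_x\se R$ be the link of $x\in\Br$.

\begin{lem}\label{lem:contractible}
The complex $X$ is contractible.
\end{lem}

\begin{proof}
A non-empty finite set $F\se\Reg\cup\Br$ spans a finite tree $[F]$ in $D$. Call $F$ \emph{good} if it contains all points of degree at least three in $[F]$ and if any two points of $F\cap\Br$ are separated by a point of $F\cap\Reg$. Every finite set of vertices lies in a good one. It therefore suffices to show that the subcomplex $X_F$ spanned by a good set is contractible. We argue by induction on $|F|$.

Suppose that $F$ meets both halves at some $p\in F\cap\Reg$. Its intersections $F_1,F_2$ with the two closed halves are smaller good sets. Thus $X_{F_1}\cup X_{F_2}$, a wedge at $p$, is contractible. Every other simplex of $X_F$ has vertices on both sides of $p$ and hence lies in the closed star of $p$ in $X_F$. This star and its intersection with $X_{F_1}\cup X_{F_2}$ are both cones with apex $p$. It follows that $X_F$ is contractible.

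Otherwise, no point of $F\cap\Reg$ separates $[F]$, and so $F$ contains at most one branch point. If it contains none, then $|F|\leq2$ and $X_F$ is a simplex. If it contains a branch point $x$, then $[F]$ is a union of arcs meeting only at $x$, whose other endpoints form $F\setminus\{x\}$. In that case $X_F$ is a cone with apex $x$.
\end{proof}

Let $\wt R$ be the simplicial complex of finite chains of halves. The roots of a chain lie on an arc. Conversely, each simplex of $R$ is the set of roots of exactly two chains; they are disjoint and are exchanged by $U\mapsto U^*$. Hence the root map $\wt R\to R$ is a $G$-equivariant double cover.

\begin{lem}\label{lem:R}
The map $R_{hG}\to\RP$ classifying the double cover $\wt R_{hG}$ is a homology isomorphism.
\end{lem}

\begin{proof}
The homotopy fiber of this map is $\wt R_{hG}$, so it suffices to prove that this space is acyclic. The group $G$ preserves the order of the vertices in each simplex of $\wt R$. The stabilizer of a $k$-simplex is the product of the rigid stabilizers of two halves and $k$ tubes, which is acyclic by Theorem~\ref{thm:acyclic}. By Lemma~\ref{lem:flex}(i), there is one orbit of $k$-simplices for each $k$. Thus the homology of $\wt R_{hG}$ is that of the complex
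$$\Zb\xleftarrow{\ 0\ }\Zb\xleftarrow{\ 1\ }\Zb\xleftarrow{\ 0\ }\Zb\xleftarrow{\ 1\ }\cdots,$$
which is the homology of a point.
\end{proof}

Fix $x\in\Br$. An arc containing $x$ meets at most two components at $x$. Therefore $p\mapsto c_x(p)$ defines a simplicial map $\pi\colon L_x\to K_n$, equivariant with respect to $G_x\to\Gamma$.

\begin{lem}\label{lem:link}
The maps $BG_x\to B\Gamma$ and $(L_x)_{hG_x}\to(K_n)_{h\Gamma}$ are homology isomorphisms. Moreover, the restriction of $\wt R$ over $L_x$ is $G_x$-equivariantly isomorphic to the pull-back of $\wt K_n$ under $\pi$.
\end{lem}

\begin{proof}
Let $V_i$ be the component at $x$ of color $i$. Order $V_i\cap\Reg$ by setting $p\leq q$ when $q\in[p,x]$. This poset is directed, and $\pi\inv(i)$ is its complex of chains, so $\pi\inv(i)$ is contractible. The preimage of the closed edge $\{i,j\}$ is the join of $\pi\inv(i)$ and $\pi\inv(j)$, which is also contractible. By Quillen's Theorem~A, the map $\pi$ is a homotopy equivalence. Hence so is $(L_x)_{hG_x}\to(K_n)_{hG_x}$.

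The surjection $G_x\to\Gamma$ has kernel $N=\prod_{i\in[n]}\rist(V_i)$. By (K1), each factor is isomorphic to the rigid stabilizer of a half. Thus $N$ is acyclic by Theorem~\ref{thm:acyclic}. Both $BG_x\to B\Gamma$ and $(K_n)_{hG_x}\to(K_n)_{h\Gamma}$ have homotopy fiber $BN$, and the first assertion follows.

Send a half $U$ with root $p$ to $(c_x(p),+)$ if $x\in U$, and to $(c_x(p),-)$ otherwise. Consider an edge $U\sn U'$ over $L_x$, with roots $p,p'$. The points $x,p,p'$ lie on an arc. Hence $x\in U'\setminus U$ if and only if $x\in(p,p')$, that is, if and only if $c_x(p)\neq c_x(p')$. In other words, the signs differ exactly when the colors differ. We have thus defined an equivariant simplicial map to $\wt K_n$ which covers $\pi$ and is bijective on fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
The complex $X$ is obtained from $R$ by attaching a cone over each link $L_y$, for $y\in\Br$. Since $G$ is transitive on $\Br$, the space $X_{hG}$ is equivalent to the double mapping cylinder of the first row in the diagram
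$$\begin{array}{ccccc}
BG_x&\longleftarrow&(L_x)_{hG_x}&\longrightarrow&R_{hG}\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
B\Gamma&\longleftarrow&(K_n)_{h\Gamma}&\longrightarrow&\RP.
\end{array}$$
The left square commutes. The right square commutes up to homotopy, because both composites classify the same double cover by Lemma~\ref{lem:link}. A choice of homotopy gives a map $X_{hG}\to Y(\Gamma)$. The vertical arrows are homology isomorphisms by Lemmas~\ref{lem:R} and~\ref{lem:link}. By the Mayer--Vietoris sequence and the five lemma, so is this map. Finally, $X_{hG}\simeq BG$ by Lemma~\ref{lem:contractible}.

By excision, the homology of the pair $(Y(\Gamma),\RP)$ is the $\Gamma$-equivariant homology of the cone over $K_n$ relative to $K_n$. The ordinary homology of the latter pair is $\HH_1(K_n)$, concentrated in degree two. Therefore
$$\HH_k\big(Y(\Gamma),\RP\big)\cong\HH_{k-2}\big(\Gamma,\HH_1(K_n)\big),$$
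and the exact sequence of the theorem is that of the pair $(Y(\Gamma),\RP)$.
\end{proof}

\subsection{Computations}
\begin{proof}[Proof of Corollary~\ref{cor:schur}]
Since $\HH_2(\Zb/2)=0$, the group $\HH_2(G)$ is the kernel of the boundary map $\HH_1(K_n)_\Gamma\to\HH_1(\RP)=\Zb/2$. This map is the monodromy of $\wt K_n$, namely the parity of the length of a cycle. It is onto because $K_n$ contains a triangle.

Let $n<\infty$. Then $\Gamma$ is finite, and the exact sequence gives $\HH_k(G,\Qb)=0$ for $k\geq3$. The space $\HH^2(G,\Rb)$ is isomorphic to that of the $\Gamma$-invariant homomorphisms $\HH_1(K_n)\to\Rb$. The full simplex on $[n]$ is acyclic, so $\HH_1(K_n)$ is the group of its oriented $2$-chains modulo boundaries. Thus $\HH^2(G,\Rb)$ is isomorphic to the finite-dimensional space $Z$ of $\Gamma$-invariant alternating real $2$-cocycles on $[n]$. By~\cite[Corollary~9.8]{DMW}, there are linear injections $Z\to\HB^2(G,\Rb)\to\HH^2(G,\Rb)$. Comparing dimensions, both are isomorphisms.

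By averaging over $\Gamma$, every element of $Z$ is the coboundary of an invariant alternating map $[n]^2\to\Rb$. By~\cite[Proposition~9.6]{DMW}, a non-zero such coboundary exists exactly when $\Gamma$ is neither generous nor semi-generous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The group $\HH_1(K_n)$ is free abelian of rank $(n-1)(n-2)/2$, which gives~(i). In~(ii), the action of $\Gamma$ on $K_n$ is free, so $(K_n)_{h\Gamma}$ is equivalent to a graph. The claim follows from the Mayer--Vietoris sequence of $Y(\Gamma)$.

Triangles generate $\HH_1(K_n)$, and $\Sym(n)$ is transitive on oriented triangles. The co-invariants are therefore generated by one element equal to its own opposite. They have order at most two, and~(iii) follows from Corollary~\ref{cor:schur}.

For~(iv), the group $\Sym(3)$ acts on the circle $K_3$ with half an edge as fundamental domain. Hence the Borel construction is equivalent to $BA_0\vee BA_1$, where $A_0$ stabilizes a vertex and $A_1$ the midpoint of an edge. Both groups have order two. The map to $\RP$ is null-homotopic on $BA_0$ and an equivalence on $BA_1$, since $A_0$ fixes the two lifts of the vertex whereas $A_1$ exchanges the two lifts of the midpoint. Furthermore, $\HH_k(A_0)$ maps isomorphically onto the $2$-primary part of $\HH_k(\Sym(3))$ for $k>0$. The Mayer--Vietoris map
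$$\HH_k(A_0)\oplus\HH_k(A_1)\longrightarrow\HH_k(\Sym(3))\oplus\HH_k(\RP)$$
is thus injective for $k>0$, and its cokernel is the $3$-primary part of $\HH_k(\Sym(3))$. The latter is $\Zb/3$ when $k\equiv3\pmod4$ and is trivial otherwise.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:homology} also recovers the acyclicity of $\Homeo(D_\infty)$ from~\cite{DMW}. Indeed, $\Gamma=\Sym(\infty)$ is acyclic~\cite{HM} and acts on $\wt K_\infty$ with an edge as quotient and with all stabilizers isomorphic to $\Sym(\infty)$. Thus $(\wt K_\infty)_{h\Gamma}$ is acyclic, the map $(K_\infty)_{h\Gamma}\to\RP$ is a homology isomorphism, and $Y(\Gamma)$ has the homology of $B\Gamma$.
\end{rmk}

\end{document}
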